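\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\C{\mathbf{C}}
\def\I{\mathbf{I}}
\def\R{\mathbb{R}}
\def\G{\varGamma}
\def\ph{\varphi}
\def\bo{\Box}
\def\di{\Diamond}
\def\dit{\langle t\rangle}
\def\sub{\subseteq}
\def\IL{\mathrm{IL}}
\def\ML{\mathrm{ML}}
\def\Ar{\mathrm{Ar}}
\def\Win{\mathrm{Win}}
\def\Start{\mathrm{Start}}
\def\Cov{\mathrm{Cov}}
\def\eps{\mathrel{\varepsilon}}

\title{Quantifiers over Closure Algebras:\\
The Predicate Logics of Euclidean and Cantor Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All metric spaces without isolated points have the same decidable propositional logic. When quantifiers are added in the manner of Rasiowa and Sikorski, the standard calculi become incomplete for the real line. We prove that no effective system of axioms is complete for it, and measure the failure exactly. The intuitionistic predicate logic of $\R^m$ is $\Pi^1_1$-complete. Its modal predicate logic is $\Pi^1_3$-complete for countable domains and $\Pi^2_1$-complete for arbitrary domains, where it depends on the continuum hypothesis. With countable domains, no complete metric space without isolated points has an axiomatisable modal predicate logic. Satisfiability in Cantor space is then equivalent to the problem of winning an analytic game, and there is a sentence that is satisfiable there iff $0^\#$ exists. A central tool is the tangled closure operation, whose own predicate logic over complete algebras is shown to have no axiomatisation.
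\end{abstract}

\emph{Keywords}: closure algebra, tangled closure, quantified modal logic, intuitionistic predicate logic, real line, Cantor space, analytical hierarchy, determinacy.

\section{Introduction}

The theorem of McKinsey and Tarski \cite{MT}, in the form proved in \cite{RS}, says that S4 is the modal logic of every dense-in-itself metric space. The open sets of such a space likewise determine intuitionistic propositional logic. These interpretations extend to quantifiers by fixing a domain of individuals and reading $\exists$ and $\forall$ as join and meet. Rasiowa \cite{Ras} used completions of closure algebras to prove the resulting semantics adequate for quantified S4 (QS4) and for the intuitionistic predicate calculus (IQC). Rasiowa and Sikorski \cite{RS} went on to construct particular spaces that suffice.

For the familiar spaces the record is mixed. QS4 is complete for the rational line, with a countable domain \cite{Kre14}. IQC is complete for Baire space \cite{Dra}, and for every zero-dimensional dense-in-itself metric space \cite{Kre19}. Moerdijk \cite{Moe} obtained completeness of IQC for the real line by allowing the domain to vary from point to point. But in the original semantics, with a constant domain, two obstructions are known \cite{RS,Kre14,Kre19}. Local connectedness validates
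$$
\forall u(Pu\lor\neg Pu)\to\exists uPu\lor\forall u\neg Pu
$$
intuitionistically, and the Baire category theorem validates $\bo\forall u\di\bo Pu\to\di\forall uPu$ when the domain is countable. This leaves the question of what the predicate logics of the real line and Cantor space are, and whether some further axioms would capture them. To our knowledge it has not been answered.

We show that no further axioms will do, and determine the complexity of the logics concerned. Write $\IL(X)$ and $\ML(X)$ for the intuitionistic and modal predicate logics of a space $X$, and $\ML_\omega(X)$ for its modal logic when domains are countable. In the following table the starred entries are the results quoted above, and the others are proved here.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
$X$ & $\IL(X)$ & $\ML_\omega(X)$ & $\ML(X)$\\ \hline
$\mathbb Q$ & IQC$^*$ & QS4$^*$ & QS4$^*$\\
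$2^\omega$, $\omega^\omega$ & IQC$^*$ & $\Sigma^1_2$-hard, and $\Sigma^1_2$-complete if $0^\#$ exists & QS4\\
$\R^m$ ($m\geq1$) & $\Pi^1_1$-complete & $\Pi^1_3$-complete & $\Pi^2_1$-complete
\end{tabular}
\end{center}
The central entry comes from an exact classification that needs only ZFC. Satisfiability in Cantor space with a countable domain is many-one equivalent to the problem of whether the first player wins a given $\Sigma^1_1$ game, and the lower bound holds for \emph{every} dense-in-itself complete metric space. It follows that the logics are sensitive to set theory. One sentence is satisfiable in Cantor space with a countable domain iff $0^\#$ exists. Another is satisfiable in the real line iff the continuum hypothesis holds.

Our starting point is the work of Goldblatt and Hodkinson \cite{GH} on \emph{tangled closure}, the algebraic form of a connective due to Dawar and Otto \cite{DO} and Fern\'andez-Duque \cite{FD}. They found a tangled closure algebra with no complete extension, so Rasiowa's method is unavailable for this connective. In their example an infinite alternating chain has a join, in any complete extension, that lies below a tangled closure which ought to be zero. We apply this argument to the chain $d,d-1,d-2,\dots$ of an element of a model of arithmetic, to force $d$ to be standard. This shows first that Rasiowa's theorem itself has no tangled analogue. We then find that in a complete metric space the necessary tangled closure can be made to vanish by axioms of the ordinary modal language. A separate argument forces standardness by connectedness, and works intuitionistically.

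Proving non-axiomatisability by forcing a standard model is a familiar strategy, used for instance for G\"odel logics in \cite{BPZ}. Lemma \ref{baire} below is a form of a classical category argument about sets that are both $F_\sigma$ and $G_\delta$, and the game in Theorem \ref{cantor} is modelled on the strong Choquet game (see \cite{Kec} for both). The completeness theorem of the last section is included to finish the table, and we make no claim of priority for it.

\section{Quantifiers and Tangled Closure}

Let $(\mathcal A,\C)$ be a complete closure algebra with interior operator $\I$. For open $w$ we have
\begin{equation}\label{open}
w\land\C a\leq\C(w\land a).
\end{equation}
Given a finite non-empty $\G\sub\mathcal A$, call $a$ \emph{post-fixed} for $\G$ if $a\leq\C(\gamma\land a)$ for all $\gamma\in\G$. The \emph{tangled closure} $\C^t\G$ is the join of all such $a$. It is closed, and is itself post-fixed \cite[\S2]{GH}.

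Our languages have predicate letters of all arities, and no equality, constants or function symbols. \emph{Modal} formulas are built with the Boolean connectives, $\forall$, $\exists$, $\bo$ and $\di$. \emph{Tangled} formulas may also use $\dit\G$, for finite non-empty sets $\G$ of formulas. A \emph{model} in $\mathcal A$ consists of a non-empty domain $D$ and a value in $\mathcal A$ for each atomic sentence with parameters from $D$. Values of other sentences are computed by reading $\forall,\exists,\bo,\di,\dit$ as meet, join, $\I,\C,\C^t$. We often identify a sentence with its value. A sentence is \emph{satisfiable} if it has non-zero value in some model, and \emph{valid} if it always has value 1.

A model \emph{on} a space $X$ is a model in its algebra of subsets. At each point $x$ it determines a classical structure on $D$, the \emph{structure at $x$}. The valid modal sentences form $\ML(X)$, and those valid in all models with countable domain form $\ML_\omega(X)$. For $\IL(X)$ we use non-modal sentences, give atomic sentences open values, and take interiors in the clauses for $\to$, $\neg$ and $\forall$.

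Relativisation to an open element preserves all the operations just mentioned (for $\C^t$, see \cite[Theorems 2.6 and 3.3]{GH}). So a model satisfying $\alpha\land\bo\beta$ can be cut down to one in which $\beta$ has value 1 and $\alpha$ still has non-zero value. We do this without further comment.

Fix a modal sentence $\ph$, treating $\di$ as $\neg\bo\neg$. Let $\Phi$ be the set of sentences obtained from subformulas of $\ph$ by substituting natural numbers for the free variables. A \emph{type} is a set $t\sub\Phi$ that obeys the classical truth conditions for the connectives and for quantifiers ranging over $\omega$, and contains $\psi$ whenever it contains $\bo\psi$. Being a type is an arithmetical condition, uniformly in $\ph$.

\begin{lemma}\label{types}
$\ph$ is satisfiable on $X$ with a countable domain iff there are types $t_x$ $(x\in X)$, one of them containing $\ph$, such that for all $\bo\psi\in\Phi$,
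$$
\bo\psi\in t_x\quad\text{iff}\quad\psi\in t_y\text{ for all $y$ in some neighbourhood of }x.
$$
\end{lemma}
\begin{proof}
As there is no equality, we can duplicate elements and take a countable domain to be $\omega$. Then let $t_x$ consist of the members of $\Phi$ true at $x$. Conversely, make an atomic sentence true at $x$ iff it lies in $t_x$. Induction extends this equivalence to all of $\Phi$.
\end{proof}

To describe numbers we use letters $\approx$, $Z$, $S$, $\mathrm{Plus}$, $\mathrm{Times}$ and $E$. The first-order sentence $\Ar$ says that $\approx$ is a congruence for these letters, that the quotient is a model of Robinson's arithmetic, and that $S(e',e)\to(E(e)\leftrightarrow\neg E(e'))$. Here $Z(e)$ means that $e$ is zero, $S(e',e)$ means that $e$ is the successor of $e'$, and $E$ is intended to mean `even'. A \emph{countdown from $d$} is a finite sequence $d=e_0,\dots,e_k$ with $S(e_{j+1},e_j)$ for all $j<k$, and $Z(e_k)$. An element with a countdown is \emph{standard}. If all elements of a model of $\Ar$ are standard, then its quotient is the standard model of arithmetic.

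An \emph{arithmetical sentence} $\theta(G,\dots)$ is a first-order sentence in these letters and the displayed unary ones. It is always taken to include a conjunct saying that the displayed letters respect $\approx$. In a standard structure they define subsets of $\omega$, which we identify with members of $2^\omega$. Hardness and completeness refer to computable many-one reductions. Recall that the true sentences of the forms
$$
\exists g\,\theta(g),\qquad\forall b\exists g\,\theta(b,g),\qquad\exists f\forall b\exists g\,\theta(f,b,g),
$$
with quantifiers over $2^\omega$, make up complete $\Sigma^1_1$, $\Pi^1_2$ and $\Sigma^1_3$ sets. A $\Sigma^2_1$ sentence has one existential quantifier over subsets of $2^\omega$, followed by a formula of second-order arithmetic. The true ones make up a complete $\Sigma^2_1$ set.

To declare a letter $R$ \emph{rigid} is to adopt the axiom $\forall\bar u(\bo R\bar u\lor\bo\neg R\bar u)$. When this has value 1, each $R\bar d$ is clopen. The letters of $\Ar$ are always declared rigid. On a connected space a rigid letter has the same interpretation at every point, but in general it need not.

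\section{No Axiomatisation}

Take a binary letter $H$ and a unary letter $B$. Think of $H(n,e)$ as holding at points of level $n$ whose counter is $e$. Near such a point the counter can be lowered. When it reaches zero we can go on to the next level, choosing a new counter and a truth value for $B(n)$.

Write $R^1$ for $R$ and $R^0$ for $\neg R$, and put
\begin{align*}
H_0(n)&=\exists z(Z(z)\land H(n,z)), & K_i(n)&=\exists e(H(n,e)\land E^i(e)),\\
\Start&=\exists z(Z(z)\land H(z,z)), & K(n)&=K_0(n)\lor K_1(n).
\end{align*}
Let $\mathrm{lc}(\chi)$ be $\chi\to\bo(\di\chi\to\chi)$, which has value 1 iff $\chi$ is locally closed. Our axioms are the universal closures of the following.
\begin{description}
\item[A1:] $\Ar$, and the axioms for all letters declared rigid.
\item[A2:] $H(n,e)\land S(e',e)\to\di H(n,e')$.
\item[A3:] $H_0(n)\land S(n,n')\to\di(H(n',d)\land\bo B^i(n))$, \ for $i=0,1$.
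\item[A4:] $\neg\dit\{K_0(n),K_1(n)\}$.
\item[A5:] $\neg(K_0(n)\land K_1(n))\land\mathrm{lc}(H(n,e))\land\mathrm{lc}(K(n))$.
\end{description}

\begin{lemma}\label{model}
Let $x_0$ be a point of a dense-in-itself metric space $X$. There is a model on $X$ with domain $\omega$, in which the letters of $\Ar$ have their intended meaning at every point, A1--A5 hold everywhere, and $\Start$ holds at $x_0$. Moreover, each point of $H_0(n)$ has a neighbourhood on which $B(0),\dots,B(n-1)$ have constant truth values.
\end{lemma}
\begin{proof}
Form a tree whose nodes have labels $(n,e,s)$, with $n,e<\omega$ and $s\in2^n$. The root is labelled $(0,0,\emptyset)$. A node labelled $(n,e+1,s)$ has $\aleph_0$ children, all labelled $(n,e,s)$. A node labelled $(n,0,s)$ has $\aleph_0$ children labelled $(n+1,d,si)$ for each $d<\omega$ and $i<2$.

Assign to each node $\nu$ an open ball $O_\nu$ with centre $x_\nu$, the root having centre $x_0$. Since $x_\nu$ is not isolated, we can give the children of $\nu$ pairwise disjoint balls inside $O_\nu-\{x_\nu\}$, with centres converging to $x_\nu$ and radii converging to 0. Then $x_\mu\in O_\nu$ iff $\mu$ is $\nu$ or a descendant of $\nu$, and incomparable nodes have disjoint balls.

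Let $H(n,e)$ be the set of centres of nodes with labels of the form $(n,e,s)$. Let $B(n)$ be the union of the balls of those nodes whose string $s$ has $s_n$ defined and equal to 1. If $\nu$ has string $s$ and $s_n$ is defined, then $B(n)$ has truth value $s_n$ throughout $O_\nu$, because nodes with conflicting strings are incomparable. This gives the last assertion of the lemma, and A1--A3 and $\Start$ follow from the construction.

Let $\nu$ have label $(n,e,s)$. Then $O_\nu\cap H(n,e)=\{x_\nu\}$, and $O_\nu\cap K(n)$ is compact, by induction on $e$. As distinct nodes have distinct centres, A5 follows. Finally, suppose $T=\C^t\{K_0(n),K_1(n)\}$ is non-empty. Then $T$ meets $K(n)$. Choose $x_\nu\in T\cap K(n)$ with least counter. All other points of $O_\nu\cap K(n)$ have smaller counters, so $O_\nu\cap T\cap K(n)=\{x_\nu\}$. Thus $O_\nu$ misses one of the sets $T\cap K_i(n)$, although $x_\nu$ is in the closure of both. This contradiction proves A4.
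\end{proof}

Say that an open element $w$ \emph{reaches} $n\in D$ if $w\land H_0(n)\neq0$. If $w$ reaches $n$ and lies below a join of open elements $w_j$, then some $w\land w_j$ reaches $n$. The next lemma is the key step.

\begin{lemma}\label{descent}
Suppose A1--A4 have value 1 in a model in a complete closure algebra. Let the open element $w$ reach $n$, and let $d\in D$ and $i<2$. Then there are $n'\in D$, a sequence $d=e_0,\dots,e_k$ in $D$, and an open $w'\leq w$ reaching $n'$, such that
$$
w'\leq S(n,n')\land B^i(n)\land\bigwedge_{j<k}S(e_{j+1},e_j)\land Z(e_k).
$$
\end{lemma}
\begin{proof}
The elements $S(n,n')$, for $n'\in D$, are open and have join 1. So we may assume that $w\leq S(n,n')$ for some $n'$. Put $v=w\land\I B^i(n)$. By A3 and \eqref{open}, $v\land H(n',d)\neq0$. For each finite sequence $\bar e=(e_0,\dots,e_k)$ with $e_0=d$, define
$$
u(\bar e)=v\land\bigwedge_{j<k}S(e_{j+1},e_j),\qquad h(\bar e)=u(\bar e)\land H(n',e_k).
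$$
Each $u(\bar e)$ is open. If $h(\bar e)\land Z(e_k)\neq0$ for some $\bar e$, then $w'=u(\bar e)\land Z(e_k)$ is as required.

Suppose there is no such $\bar e$. Let $h$ be the join of all the $h(\bar e)$, and note that $h\neq0$. Non-zero numbers have predecessors, so $h(\bar e)$ is the join of the elements
$$
c=h(\bar e)\land S(e,e_k)\land E^l(e_k)\qquad(e\in D,\ l<2).
$$
Such a $c$ lies below $h\land K_l(n')$, and so below its closure. Also, by $\Ar$, A2 and \eqref{open},
$$
c\leq u(\bar ee)\land E^{1-l}(e)\land\C H(n',e)\leq\C\big(h(\bar ee)\land E^{1-l}(e)\big)\leq\C\big(h\land K_{1-l}(n')\big).
$$
Hence $h$ is post-fixed for $\{K_0(n'),K_1(n')\}$. By A4, $h=0$, a contradiction.
\end{proof}

\begin{theorem}\label{tangled}
Let $\mathcal K$ be any class of complete closure algebras that contains the algebra of subsets of some dense-in-itself metric space. The set of tangled sentences valid in $\mathcal K$ is $\Pi^1_1$-hard. The same holds if domains are required to be countable.
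\end{theorem}
\begin{proof}
Let $\theta(G)$ be arithmetical. By introducing letters for subformulas, we obtain a sentence $\theta^*=\forall\bar u\exists\bar v\,\delta$, with $\delta$ quantifier-free, that implies $\Ar\land\theta$ and holds in some expansion of each model of $\Ar\land\theta$. Declare all its letters rigid, and let $\ph$ be
$$
\Start\land\bo(\mathrm{A1}\land\dots\land\mathrm{A4}\land\theta^*).
$$
If $\exists g\,\theta(g)$ is true, then Lemma \ref{model} gives a model of $\ph$ with countable domain: interpret the new letters in the same way at all points.

Conversely, take a model of $\ph$ in any complete closure algebra, with any domain $D$. We build a descending sequence of open elements $w_0\geq w_1\geq\cdots$, each reaching some member of $D$, together with an ascending sequence of finite non-empty subsets of $D$, with union $D'$. $\Start$ lets us begin. Routine bookkeeping arranges that each of the following tasks is carried out, for all elements and tuples from $D'$.
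\begin{enumerate}[(i)]
\item For a letter $R$ of $\theta^*$, pass below $R\bar d$ or below $\neg R\bar d$.
\item For given $\bar d$, pass below $\delta(\bar d,\bar e)$ for some $\bar e$, and add $\bar e$ to $D'$.
\item For given $d$, pass below the atomic sentences describing some countdown from $d$, and add that countdown to $D'$.
\end{enumerate}
Tasks (i) and (ii) are possible because the elements offered are clopen and have join 1. Task (iii) is possible by Lemma \ref{descent}. Make $R\bar d$ true in $D'$ iff some $w_k$ lies below it. As no $w_k$ is 0, this defines a classical model of $\theta^*$ with all elements standard. So $\exists g\,\theta(g)$ is true.

Thus $\neg\ph$ is valid iff $\exists g\,\theta(g)$ is false.
\end{proof}

\section{Complete Metric Spaces}

In a complete metric space we can do without the connective $\dit$.

\begin{lemma}\label{baire}
In a model with countable domain on a completely metrisable space, if A1 and A5 hold everywhere, then so does A4.
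\end{lemma}
\begin{proof}
Suppose $T=\C^t\{K_0(n),K_1(n)\}$ is non-empty. It is closed, and each $T\cap K_i(n)$ is dense in it. Since $K(n)$ is locally closed and meets $T$ densely, it includes a non-empty relatively open subset $T'$ of $T$. Now $T'$ is completely metrisable, and is covered by the countably many sets $H(n,e)$. By the Baire category theorem, one of them is dense in a non-empty open part of $T'$. Being locally closed, this $H(n,e)$ includes a smaller such part, on which we may take the truth value of $E(e)$ to be constant. That part lies in one $K_i(n)$, so by A5 it misses the other. This contradicts density.
\end{proof}

For arithmetical $\theta(A,B,G)$, consider the game in which players I and II alternately choose bits $a_0,b_0,a_1,b_1,\dots$, and I wins iff $\exists g\,\theta(a,b,g)$. These are the (lightface) $\Sigma^1_1$ games. Let $\Win$ be the set of those $\theta$ for which I has a winning strategy. We add one more axiom, which makes a model reveal the moves of player I.
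\begin{description}
\item[A6:] $H_0(n)\to\bo A(n)\lor\bo\neg A(n)$.
\end{description}
Let $\tau$ be the modal sentence $\Start\land\bo(\mathrm{A1}\land\mathrm{A2}\land\mathrm{A3}\land\mathrm{A5}\land\mathrm{A6})$.

\begin{lemma}\label{strategy}
Suppose $\tau$ holds at a point of a model with countable domain on a completely metrisable space, and $Y$ is an open neighbourhood of that point. Then player I has a strategy with the following property. For every play $(a,b)$ that follows it, there is a point of $Y$ at which the structure is a standard model of $\Ar$, and at which $A(n)$ and $B(n)$ have truth values $a_k$ and $b_k$ for some $n$ representing $k$, for each $k<\omega$.
\end{lemma}
\begin{proof}
Shrink $Y$ so that the axioms in $\tau$ hold throughout it, restrict the model to $Y$, and fix a complete metric for $Y$. By Lemma \ref{baire}, A4 holds as well. Let $D=\{d_0,d_1,\dots\}$. By $\Start$, there is an $n_0$ such that the open set $W_0=Z(n_0)$ reaches $n_0$.

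At the start of round $k$, player I has an open set $W_k$ reaching an element $n_k$. She chooses a point of $W_k\cap H_0(n_k)$, and an open neighbourhood $O_k$ of it with diameter less than $2^{-k}$ and closure inside $W_k$. By A6 she can ensure that $A(n_k)$ has constant truth value on $O_k$, and she plays this value as $a_k$. When II replies with $b_k$, she applies Lemma \ref{descent} to $O_k$, $n_k$, $d_k$ and $b_k$. This gives an open $W_{k+1}\sub O_k$ reaching some $n_{k+1}$. Throughout $W_{k+1}$ the sentence $S(n_k,n_{k+1})$ holds, $B(n_k)$ has value $b_k$, and $d_k$ is standard. Fixing choice functions in advance makes this a strategy.

By completeness the sets $O_k$ have a common point. At that point every $d_k$ is standard, $n_k$ represents $k$, and $A(n_k)$ and $B(n_k)$ have the values played.
\end{proof}

\begin{theorem}\label{lower}
Let $X$ be any non-empty dense-in-itself completely metrisable space. The sentence $\tau\land\bo\theta(A,B,G)$ is satisfiable on $X$ with a countable domain iff $\theta\in\Win$.
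\end{theorem}
\begin{proof}
Given a model, apply Lemma \ref{strategy} with $Y$ a neighbourhood on which $\theta$ holds. For each play $(a,b)$ following the strategy, there is a point at which $A$ and $B$ define $a$ and $b$ in a standard structure satisfying $\theta$. The set defined there by $G$ shows that I wins the play.

Conversely, let I have a winning strategy, and take the model of Lemma \ref{model}. For $x\in X$ let $b^x\in2^\omega$ be the sequence defined by $B$ at $x$, and let $a^x$ be the sequence the strategy plays against $b^x$. Choose $g^x$ with $\theta(a^x,b^x,g^x)$. Interpret $A$ and $G$ at $x$ as $a^x$ and $g^x$, so that $\theta$ holds everywhere. The bit $a^x_n$ depends only on $b^x_0,\dots,b^x_{n-1}$, so the last assertion of Lemma \ref{model} gives A6.
\end{proof}

For Cantor space there is a reduction in the other direction.

\begin{theorem}\label{cantor}
A modal sentence is satisfiable with a countable domain on some completely metrisable space iff it is so satisfiable on $2^\omega$. The set of such sentences is many-one equivalent to $\Win$.
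\end{theorem}
\begin{proof}
We may assume that the given sentence $\ph$ contains $\bo$. List as $\psi_0,\psi_1,\dots$, with repetitions if necessary, the sentences $\psi$ with $\bo\psi\in\Phi$. Consider the following game. In round $k$, player I chooses $J_k\sub\{0,\dots,k\}$. Then II either makes one of two \emph{passing} moves, or \emph{challenges} some $j\in\{0,\dots,k\}-J_k$. Player I wins iff there is a type $t$ such that
\begin{enumerate}[(i)]
\item for all $j$, \ $\bo\psi_j\in t$ iff $j\in\bigcup_kJ_k$;
\item if II never challenges, then $\ph\in t$;
\item if II makes a last challenge, and it is $j$, then $\psi_j\notin t$.
\end{enumerate}

Suppose $\ph$ is true at $x_0$ in a model with domain $\omega$ on a complete metric space. In round $k$ player I has a point $x_k$. She chooses an open neighbourhood $W_k$ of it, with diameter less than $2^{-k}$ and with closure inside $W_{k-1}$ if $k>0$. She plays the set of $j\leq k$ such that $\psi_j$ holds throughout $W_k$. If II passes, she puts $x_{k+1}=x_k$. If II challenges $j$, she takes $x_{k+1}\in W_k$ at which $\psi_j$ is false. The $x_k$ converge to a point $x$, at which the $W_k$ form a neighbourhood base. So the type of $x$ satisfies (i). It satisfies (ii) and (iii) because the sequence $x_k$ is constant once the challenges cease. Hence I has a winning strategy.

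Now suppose I has a winning strategy. The plays that follow it are the branches of a finitely branching tree in which II always has at least two options, so they form a space homeomorphic to $2^\omega$. For each such play $p$ choose a type $t_p$ witnessing the win. If $\bo\psi_j\in t_p$, then $j\in J_k$ for some $k$. So every play $q$ agreeing with $p$ as far as $J_k$ has $\bo\psi_j\in t_q$, and hence $\psi_j\in t_q$. If $\bo\psi_j\notin t_p$, then for any $k\geq j$ player II can follow $p$ until round $k$, challenge $j$ in that round, and pass thereafter. This gives plays $q$ arbitrarily near $p$ with $\psi_j\notin t_q$. A play with no challenges has $\ph$ in its type. By Lemma \ref{types}, $\ph$ is satisfiable on $2^\omega$ with a countable domain.

This proves the first assertion. The winning condition of the game is $\Sigma^1_1$, uniformly in $\ph$. The moves in round $k$ can be coded by blocks of bits of computable length, ignoring the opponent's bits during a block and reading illegal codes as a default move. So satisfiability reduces to $\Win$. Theorem \ref{lower} gives the converse reduction.
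\end{proof}

Models can be pulled back along continuous open surjections, such as the projection of $\omega^\omega\cong2^\omega\times\omega^\omega$ onto $2^\omega$. Hence $\ML_\omega(\omega^\omega)=\ML_\omega(2^\omega)$.

We now use two results from set theory (see also \cite{Kan}). Martin's theorem \cite{Mar} is that if $0^\#$ exists, then every $\Sigma^1_1$ game is determined. Harrington's proof of the converse \cite{Har} provides a $\Sigma^1_1$ set $\mathcal S\sub2^\omega$, closed under Turing equivalence and cofinal in the Turing degrees, such that $0^\#$ exists if $\mathcal S$ includes a cone of degrees.

\begin{corollary}\label{sharp}
\begin{enumerate}[\rm(1)]
\item $\ML_\omega(X)$ is $\Sigma^1_2$-hard for every non-empty dense-in-itself completely metrisable space $X$.
\item If $0^\#$ exists, then $\ML_\omega(2^\omega)$ is $\Sigma^1_2$-complete.
\item There is a modal sentence that is satisfiable on $2^\omega$ with a countable domain iff $0^\#$ exists.
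\end{enumerate}
\end{corollary}
\begin{proof}
(1) If $\theta$ does not mention $A$, then $\theta\in\Win$ iff $\forall b\exists g\,\theta(b,g)$. So $\Win$ is $\Pi^1_2$-hard, and Theorem \ref{lower} applies.

(2) By determinacy, $\theta\in\Win$ iff for every strategy of II there are a play $(a,b)$ following it and a $g$ with $\theta(a,b,g)$. This condition is $\Pi^1_2$. Now use Theorem \ref{cantor} and (1).

(3) Take the game that I wins iff the play lies in $\mathcal S$. If one player has a winning strategy, the other can play any real that computes this strategy, and the resulting play has the degree of that real. So a winning strategy for I puts a cone inside $\mathcal S$. One for II would put a cone inside the complement of $\mathcal S$, which cofinality forbids. Hence I has a winning strategy iff $0^\#$ exists. Apply Theorem \ref{lower}.
\end{proof}

\section{Euclidean Spaces}

Throughout this section $m\geq1$. On a connected open set the rigid letters define a single classical structure. This first allows a real parameter to be held fixed.

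\begin{theorem}\label{pi13}
$\ML_\omega(\R^m)$ is $\Pi^1_3$-complete.
\end{theorem}
\begin{proof}
Let $\theta(F,B,G)$ be arithmetical, and declare $F$ rigid. We claim that $\tau\land\bo\theta$ is satisfiable on $\R^m$ with a countable domain iff $\exists f\forall b\exists g\,\theta(f,b,g)$.

Given a model, take a ball $Y$ around the satisfying point on which A1 and $\theta$ hold. The rigid letters define the same structure at all points of $Y$. By Lemma \ref{strategy} this structure is standard, so $F$ defines one $f\in2^\omega$ throughout $Y$. By the same lemma, each $b\in2^\omega$ is defined by $B$ at some point of $Y$, and $G$ supplies the required $g$ at that point. Conversely, given $f$, expand the model of Lemma \ref{model} by interpreting $F$ everywhere as $f$, making $A$ false, and choosing $G$ at each point to satisfy $\theta$. This proves the claim, and hence hardness.

For the upper bound, consider the following data, which can be coded by a real: for each $\bo\psi\in\Phi$, a set $\mathcal U_\psi$ of rational open boxes; and a sequence of distinct points $x_j$, with types $t_j$. Say that a type $t$ \emph{fits} $x$ if, for all $\bo\psi\in\Phi$, we have $\bo\psi\in t$ iff $x\in\bigcup\mathcal U_\psi$. Then $\ph$ is satisfiable with a countable domain iff there are such data for which
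\begin{enumerate}[(i)]
\item every point is fitted by some type;
\item $t_j$ fits $x_j$ for all $j$, and $\ph\in t_0$;
\item every rational open box not belonging to $\mathcal U_\psi$ contains some $x_j$ with $\psi\notin t_j$.
\end{enumerate}
Indeed, in a model we take $\mathcal U_\psi$ to consist of the boxes on which $\psi$ holds throughout, and choose countably many witnesses. Conversely, assign $t_j$ to $x_j$ and any fitting type to each other point. If $x\in\bigcup\mathcal U_\psi$, then all types assigned in this open set contain $\bo\psi$, and so $\psi$. Otherwise (iii) applies to every box around $x$. So Lemma \ref{types} gives a model. As (i) is $\Pi^1_2$ and the other conditions are arithmetical, satisfiability is $\Sigma^1_3$.
\end{proof}

Lemma \ref{baire} needs a countable domain, and its hypotheses are not intuitionistic. Connectedness offers another way to obtain standardness. For a new binary letter $P$, let $\Cov$ be
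$$
\forall d\exists e\,P(d,e)\ \land\ \forall d\forall e\forall e'\big(P(d,e)\land P(d,e')\to e\approx e'\lor S(e,e')\lor S(e',e)\big).
$$

\begin{lemma}\label{connected}
Let $D$ be a classical model of $\Ar$, and let $P(d,e)$, for $d,e\in D$, be open subsets of a connected space $Y$ that make $\Cov$ true at every point. Suppose that $P(d,z)\neq\emptyset$ for all $d$ and all zero elements $z$, and that for each $e$ there is a $d$ with $P(d,e)\neq\emptyset$. Then every element of $D$ is standard.
\end{lemma}
\begin{proof}
Fix $d$. The union of the $P(d,e)$ with $e$ standard and the union of those with $e$ non-standard are open sets covering $Y$. They are disjoint, since an element equivalent or adjacent to a standard one is standard. The first is non-empty, so the second is empty. As every $e$ has some $P(d,e)$ non-empty, every $e$ is standard.
\end{proof}

To realise these hypotheses on $\R^m$, take $D=\omega$ and
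\begin{equation}\label{shells}
P(d,e)=\{x\in\R^m:\ e-1<d\,\|x\|<e+1\}.
\end{equation}
These sets are open, and $\Cov$ holds everywhere. The origin belongs to every $P(d,0)$. For each $e$, it lies in the closure of $\bigcup_dP(d,e)$, since $P(d,e)$ contains the points of norm $e/d$ when $d>0$.

\begin{theorem}\label{pi11}
$\IL(\R^m)$ is $\Pi^1_1$-complete. Moreover, the intuitionistic predicate logic of any class of locally connected spaces containing $\R^m$ is $\Pi^1_1$-hard.
\end{theorem}
\begin{proof}
Let $\theta(G)$ be arithmetical. Let $\alpha$ be the conjunction of $\Ar$, $\theta$, $\Cov$, and the sentences $\forall\bar u(R\bar u\lor\neg R\bar u)$ for $G$ and each letter $R$ of $\Ar$. Let $\beta$ be
$$
\exists d\exists z(Z(z)\land\neg P(d,z))\ \lor\ \exists e\forall d\,\neg P(d,e).
$$
If $\exists g\,\theta(g)$ is true, interpret the letters of $\Ar$ and $G$ accordingly, in the same way at all points of $\R^m$, and interpret $P$ by \eqref{shells}. Then $\alpha$ holds everywhere and $\beta$ fails at the origin. So $\alpha\to\beta$ is not valid.

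Conversely, suppose $\alpha$ holds and $\beta$ fails at a point $x$ of a model on a locally connected space. Restrict to a connected open neighbourhood $Y$ of $x$ on which $\alpha$ holds. Atomic sentences in $G$ and the letters of $\Ar$ are clopen, so have value $Y$ or $\emptyset$. They define a classical structure on $D$. By induction, every sentence in these letters has value $Y$ or $\emptyset$ according to its truth in this structure, which is therefore a model of $\Ar\land\theta$. If $P(d,z)$ were empty for some $d$ and some zero $z$, the first disjunct of $\beta$ would hold at $x$. If for some $e$ all the $P(d,e)$ were empty, the second would hold. So Lemma \ref{connected} applies, and $\exists g\,\theta(g)$ is true. This proves both hardness assertions.

For the upper bound, first note that countable domains suffice on $\R^m$. An open set $\bigcup_d\psi(d)$ is the union of countably many of the $\psi(d)$. Likewise $\I\bigcap_d\psi(d)$ is determined by countably many of them: for each rational open box not included in all the $\psi(d)$, choose one that fails to include it. Closing a non-empty countable subset of $D$ under these choices gives a subdomain over which values are unchanged.

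A model with domain $\omega$ is described by a real that codes the value of each instance of a subformula as a union of rational open boxes. Inclusion between open sets so coded is arithmetical, by compactness of closed boxes. The clauses for $\land$, $\lor$ and $\exists$ are equalities between such sets. The clause for $\to$ says that a rational open box $O$ lies in $\psi\to\chi$ iff $O\cap\psi\sub\chi$, and negation is a special case. The clause for $\forall$ says that $O$ lies in $\forall u\psi$ iff it lies in every $\psi(d)$. All these conditions are arithmetical, so the existence of a countermodel is $\Sigma^1_1$.
\end{proof}

With both methods at hand, we can force a domain to contain a code for every set of numbers.

\begin{theorem}\label{pi21}
$\ML(\R^m)$ is $\Pi^2_1$-complete.
\end{theorem}
\begin{proof}
Take a $\Sigma^2_1$ sentence $\exists\mathcal X\,\theta$. Introduce a binary letter $\varepsilon$ and a unary letter $M$, both rigid. An element $d$ will name both a number, its $\approx$-class, and a set, $\{n:n\eps d\}$. Translate $\theta$ into a first-order sentence $\theta^\circ$ by letting both sorts of variable range over the domain, reading membership of a number in a set as $\varepsilon$, and reading membership in $\mathcal X$ as $M$. Include conjuncts saying that $\varepsilon$ respects $\approx$ in its first argument, and that $M$ does not distinguish elements naming the same set. Let $\ph$ be the conjunction of
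\begin{gather*}
\Start\ \land\ \forall d\forall z(Z(z)\to P(d,z))\ \land\ \forall e\,\di\exists d\,P(d,e),\\
\bo\big(\mathrm{A1}\land\mathrm{A3}\land\Cov\land\forall d\forall e(P(d,e)\to\bo P(d,e))\land\theta^\circ\land\exists d\forall n(n\eps d\leftrightarrow B(n))\big).
\end{gather*}

If $\exists\mathcal X\,\theta$ is true, take the domain $\omega\times2^\omega$. Interpret the letters of $\Ar$, and $H$, $B$ and $P$, through the first coordinate, using \eqref{shells} and Lemma \ref{model} with $x_0$ the origin. Put $(n,b)\eps(n',b')$ iff $b'_n=1$, and let $M(n,b)$ hold iff $b$ belongs to a fixed witness $\mathcal X$. Then $\ph$ holds at the origin.

Conversely, let $\ph$ hold at some point, and restrict to a ball $Y$ around it on which the boxed conjunction holds. The rigid letters define a single structure, in which all elements are standard by Lemma \ref{connected}. Let $b\in2^\omega$. Begin with $\Start$, and apply A3 repeatedly with $d$ a zero element and $i=b_0,b_1,\dots$. This gives elements $n_k$ representing $k$, and non-empty open balls $O_k\sub Y$, with radii tending to 0 and $\C O_{k+1}\sub O_k$, such that $O_k$ reaches $n_k$ and $B(n_k)$ has value $b_k$ throughout $O_{k+1}$. At the common point of these balls, the last conjunct provides a $d$ with $n_k\eps d$ iff $b_k=1$, for all $k$. So every subset of $\omega$ is named by an element. As the structure satisfies $\theta^\circ$, the sentence $\exists\mathcal X\,\theta$ is true.

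For the upper bound, take any model on $\R^m$. Close a non-empty subset of its domain under choices of witnesses and counterexamples for each quantified formula at each point. This gives a subdomain of size at most $2^{\aleph_0}$ over which values are unchanged. Duplicating elements, we may take the domain to be $2^\omega$. The values of all instances of the subformulas of a sentence are then coded by one subset of $2^\omega$, and the semantic clauses are statements of second-order arithmetic about it. So satisfiability is $\Sigma^2_1$.
\end{proof}

\begin{corollary}
There is a modal sentence that is satisfiable on the real line iff the continuum hypothesis holds.
\end{corollary}
\begin{proof}
The continuum hypothesis is equivalent to the $\Sigma^2_1$ statement that $2^\omega$ has a linear ordering in which each element has only countably many predecessors. Apply the translation just given.
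\end{proof}

\section{Large Domains}

On the real line, allowing uncountable domains raises the complexity of the modal logic. On Cantor space it restores completeness, so the restriction to countable domains in Corollary \ref{sharp} is essential.

\begin{theorem}
$\ML(2^\omega)=\ML(\omega^\omega)=\mathrm{QS4}$. Domains of size $2^{\aleph_0}$ suffice.
\end{theorem}
\begin{proof}
QS4 is sound for all spaces, and models pull back from $2^\omega$ to $\omega^\omega$. So it is enough to satisfy a given QS4-consistent sentence $\ph$ on $2^\omega$. By \cite{RS} or \cite{Kre14}, $\ph$ is true at a point of a model on some space $Y$, with a countable domain $D$. List as $\lambda_0,\lambda_1,\dots$ all modal sentences in the letters of $\ph$ with parameters from $D$.

Build a finitely branching tree whose nodes $s$ carry a point $y_s\in Y$ and an open neighbourhood $W_s$ of it. The root has a point satisfying $\ph$, and the sets $W_s$ decrease along branches. For $s$ of level $k$ we require the following.
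\begin{itemize}
\item If $j\leq k$, and $\lambda_j$ has the form $\exists\bar v\,\bo\psi(\bar v)$ and is true at $y_s$, then some $\bo\psi(\bar b)$ with $\bar b$ from $D$ is true throughout $W_s$. Here $\bar v$ may be empty.
\item Two children of $s$ have the point $y_s$. For each $j\leq k$ such that $\lambda_j$ is true somewhere in $W_s$, a further child has a point of $W_s$ satisfying $\lambda_j$.
\end{itemize}
The space $X$ of branches is homeomorphic to $2^\omega$. Fix a non-principal ultrafilter on $\omega$. For $p\in X$, let $\G_p$ be the set of those $\lambda_j$ that are true at $y_{p|k}$ for ultrafilter-many $k$. This is a maximal QS4-consistent set, and it has two properties.
\begin{enumerate}[(a)]
\item If $\exists\bar v\,\bo\psi\in\G_p$, then for some $\bar b$ from $D$ we have $\bo\psi(\bar b)\in\G_q$ for all $q$ near $p$.
\item If $\di\exists\bar v\,\chi\in\G_p$, then every neighbourhood of $p$ contains a $q\neq p$ with $\chi(\bar b)\in\G_q$ for some $\bar b$ from $D$.
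\end{enumerate}
For (a), use the first requirement at a sufficiently high node of $p$ whose point satisfies $\exists\bar v\,\bo\psi$. For (b), go from a sufficiently high node of $p$ whose point satisfies $\di\exists\bar v\,\chi$ to a child whose point satisfies $\exists\bar v\,\chi$. Then follow a branch, other than $p$, along which the point never changes again.

For each $p$ take a countable set $C_p$ of new constants, these sets being disjoint. By Henkin's construction, extend $\G_p$ to a maximal consistent set $\Delta_p$, with parameters from $D\cup C_p$, that has witnesses for all its existential sentences. We will interpret each $c\in C_p$ away from $p$ by a locally constant function $f_c:X-\{p\}\to D$.

List the boxed sentences of $\Delta_p$, and let $\theta_k$ be a boxed sentence equivalent to the conjunction of the first $k+1$ of them. List the sentences $\di\chi_k$ of $\Delta_p$, each infinitely often. Let $\bar c_k$ list the members of $C_p$ occurring in $\theta_k$ or $\chi_k$. Replacing these by variables, we find that $\G_p$ contains $\exists\bar v\,\theta_k$ and $\exists\bar v(\theta_k\land\di\chi_k)$, and hence also $\di\exists\bar v(\theta_k\land\chi_k)$. By (a) and (b) we can recursively choose clopen neighbourhoods $V_0\supseteq V_1\supseteq\cdots$ forming a base at $p$, clopen sets $V'_k\sub V_k-V_{k+1}$, points $q_k\in V'_k$, and tuples $\bar b_k,\bar b'_k$ from $D$, such that
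$$
\theta_k(\bar b_k)\in\G_q\ \text{ for }q\in V_k,\qquad
\theta_k(\bar b'_k)\in\G_q\ \text{ for }q\in V'_k,\qquad
\chi_k(\bar b'_k)\in\G_{q_k}.
$$
Give the functions for $\bar c_k$ the values $\bar b'_k$ on $V'_k$, and $\bar b_k$ on the rest of $V_k-V_{k+1}$. Let all remaining values be one fixed member of $D$.

Put $D^*=D\cup\bigcup_pC_p$. For $q\in X$, let $\pi_q:D^*\to D\cup C_q$ fix $D\cup C_q$ and send every other $c$ to $f_c(q)$. Define a model on $X$ with domain $D^*$ by making an atomic sentence $R\bar d$ true at $q$ iff $R(\pi_q\bar d)\in\Delta_q$. We show by induction that
$$
\psi(\bar d)\text{ is true at }p\quad\text{iff}\quad\psi(\pi_p\bar d)\in\Delta_p.
$$
The Boolean cases are immediate. The quantifier cases hold because $\pi_p$ is surjective and $\Delta_p$ has witnesses. For $\bo\psi$, observe that for all $q\neq p$ near enough to $p$, the tuple $\pi_q\bar d$ is obtained from $\pi_p\bar d$ by replacing each $c\in C_p$ by $f_c(q)$. If $\bo\psi(\pi_p\bar d)\in\Delta_p$, then it follows from $\theta_k$ for all large $k$. So $\psi(\pi_q\bar d)\in\Delta_q$ for all $q$ near $p$, including $p$ itself. Otherwise $\neg\psi(\pi_p\bar d)$ is $\chi_k$ for infinitely many $k$. For all large such $k$ we have $\psi(\pi_{q_k}\bar d)\notin\Delta_{q_k}$, and the $q_k$ converge to $p$. This completes the induction.

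Finally, $\ph\in\G_p$ for any branch $p$ along which the point of the root never changes. So $\ph$ is true at such a $p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPZ}
M.~Baaz, N.~Preining, and R.~Zach.
\newblock First-order G\"odel logics.
\newblock {\em Annals of Pure and Applied Logic}, 147:23--47, 2007.

\bibitem{DO}
A.~Dawar and M.~Otto.
\newblock Modal characterisation theorems over special classes of frames.
\newblock {\em Annals of Pure and Applied Logic}, 161:1--42, 2009.

\bibitem{Dra}
A.~G. Dragalin.
\newblock {\em Mathematical Intuitionism: Introduction to Proof Theory}.
\newblock American Mathematical Society, 1988.

\bibitem{FD}
D.~Fern\'andez-Duque.
\newblock Tangled modal logic for spatial reasoning.
\newblock In {\em Proceedings of IJCAI 2011}, pages 857--862. AAAI Press, 2011.

\bibitem{GH}
R.~Goldblatt and I.~Hodkinson.
\newblock Tangled closure algebras.
\newblock arXiv:1609.05976, 2016.

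\bibitem{Har}
L.~Harrington.
\newblock Analytic determinacy and $0^\#$.
\newblock {\em Journal of Symbolic Logic}, 43:685--693, 1978.

\bibitem{Kan}
A.~Kanamori.
\newblock {\em The Higher Infinite}.
\newblock Springer, second edition, 2003.

\bibitem{Kec}
A.~S. Kechris.
\newblock {\em Classical Descriptive Set Theory}.
\newblock Springer, 1995.

\bibitem{Kre14}
P.~Kremer.
\newblock Quantified modal logic on the rational line.
\newblock {\em Review of Symbolic Logic}, 7:439--454, 2014.

\bibitem{Kre19}
P.~Kremer.
\newblock Quantified intuitionistic logic over metrizable spaces.
\newblock {\em Review of Symbolic Logic}, 12:405--425, 2019.

\bibitem{Mar}
D.~A. Martin.
\newblock Measurable cardinals and analytic games.
\newblock {\em Fundamenta Mathematicae}, 66:287--291, 1970.

\bibitem{MT}
J.~C.~C. McKinsey and A.~Tarski.
\newblock The algebra of topology.
\newblock {\em Annals of Mathematics}, 45:141--191, 1944.

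\bibitem{Moe}
I.~Moerdijk.
\newblock Some topological spaces which are universal for intuitionistic predicate logic.
\newblock {\em Indagationes Mathematicae}, 44:227--235, 1982.

\bibitem{Ras}
H.~Rasiowa.
\newblock Algebraic treatment of the functional calculi of Heyting and Lewis.
\newblock {\em Fundamenta Mathematicae}, 38:99--126, 1951.

\bibitem{RS}
H.~Rasiowa and R.~Sikorski.
\newblock {\em The Mathematics of Metamathematics}.
\newblock PWN, Warsaw, 1963.

\end{thebibliography}

\end{document}
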